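# Best localized orthogonal orbitals of a Landau level on a von Neumann lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the magnetic Wannier functions of Rashba, Zhukov, and Efros minimize the mean square distance from the sites of their lattice, even when the competing orbitals are not translates of one function. Every nontrivial unitary mixing of finitely many of them strictly increases the total second moment. Among all complete orthonormal sets periodic with an arbitrarily large supercell, they minimize the finite part of the divergent second moment. This minimum is expressed through the Dedekind function, is independent of the supercell, and is lowest for the triangular lattice.

## I. INTRODUCTION

A lattice description of electrons in a strong magnetic field needs a compact orthonormal basis with one orbital per flux quantum. Coherent states on a von Neumann lattice are linearly dependent [1], and Thouless [2] showed that orthogonal lattice orbitals cannot decay faster than $r^{-2}$. Rashba, Zhukov, and Efros (RZE) [3] orthogonalized the coherent states and obtained a complete set $w_{\bf R}$ with a Gaussian core and exactly this tail. They expressed the belief that it is the best compromise available. The exponent alone cannot settle this, because many sets share it.

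Later work extended the decay law to general Chern bands [4–6], where the second moment, the usual measure of localization [7], is infinite. Gunawardana, Turner, and Barnett [8] minimized its finite part by an electrostatic analogy. They considered translates of a single function, so only a phase in the Brillouin zone is varied.

Kama [9] recently treated periodic sets with $q$ different orbitals per period and arbitrary centers. He found the sharp coefficient of the divergent term, but his lower bound loses $\ln q+C$ in the finite part. He also computed the finite part for the RZE function itself, in a different regularization, and found that it favors the triangular lattice. Whether mixing different orbitals can improve on the RZE set was left undecided. The question is a real one, since Bourgain's aperiodic basis [10] has bounded variances.

The main result of this paper is that, for sites on a lattice, mixing gives no gain. Let $\Lambda$ be any lattice with cell area $2\pi$ (the magnetic length is $l=1$) and shape parameter $\tau$, ${\rm Im}\,\tau>0$. We prove two statements.

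**(A)** Let $\Omega\subset\Lambda$ be finite, and let $v_{\bf R}$, ${\bf R}\in\Omega$, be any orthonormal basis of the span of the corresponding $w_{\bf R}$. Then
$$
\Delta=\int\sum_{{\bf R}\in\Omega}|{\bf r}-{\bf R}|^2\left(|v_{\bf R}|^2-|w_{\bf R}|^2\right)d^2r\ \ge 0. \tag{1}
$$
The integral converges absolutely. It vanishes only if each $v_{\bf R}$ equals $w_{\bf R}$ up to a phase.

**(B)** Let $v_{\bf R}$, ${\bf R}\in\Lambda$, be any complete orthonormal set in the lowest Landau level (LLL) that is periodic under the magnetic translations of a sublattice of index $q$. Let $\mu_s$ be the average of $\int|{\bf r}-{\bf R}|^{2s}|v_{\bf R}|^2d^2r$ over a supercell. Then
$$
\liminf_{s\to1^-}\left[\mu_s-\frac1{2(1-s)}\right]\ \ge\ \mu_*(\tau)=\gamma+\ln2-\tfrac12\ln\!\left(2\pi\,{\rm Im}\,\tau\,|\eta(\tau)|^4\right), \tag{2}
$$
where $\gamma$ is Euler's constant and $\eta$ is the Dedekind function. For the RZE set the limit exists and equals $\mu_*(\tau)$. No regularity of the competing orbitals is assumed.

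The proof treats the optimal mixing matrix as a harmonic map into the unitary group, as Panati and Pisante [11] did for topologically trivial bands. Its current has a potential, which is the dual field of the chiral model [12]. The new step is to use this potential as a test function in the second variation. This writes the excess spread as a sum of nonnegative terms.

Section II translates the problem into the Brillouin zone, and Sec. III proves the basic inequality. Statements (A) and (B) are derived in Secs. IV and V, respectively.

## II. GENERAL EQUATIONS

Let ${\bf a}_1,{\bf a}_2$ generate $\Lambda$. For ${\bf R}=m{\bf a}_1+n{\bf a}_2$, put $c_{\bf R}=T_{m{\bf a}_1}T_{n{\bf a}_2}c_0$, where the $T$ are magnetic translations and $c_0=e^{-r^2/4}/\sqrt{2\pi}$. The Brillouin zone (BZ) is a torus of area $2\pi$. The RZE functions are
$$
w_{\bf R}=\int_{BZ}\frac{d^2k}{2\pi}\,\frac{e^{-i{\bf kR}}}{\sqrt{\nu({\bf k})}}\sum_{{\bf R}'}e^{i{\bf kR}'}c_{{\bf R}'},\qquad
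\nu({\bf k})=\sum_{\bf R}\langle c_0|c_{\bf R}\rangle e^{i{\bf kR}}. \tag{3}
$$
The function $\nu$ is the squared modulus of an LLL theta function with one simple zero per cell [1,3]. The zero lies at ${\bf k}_0$, where ${\bf k}_0{\bf a}_1={\bf k}_0{\bf a}_2=\pi$. Hence $g=-\frac12\ln\nu+{\rm const}$, normalized to zero mean, obeys
$$
-\nabla^2g=2\pi\delta({\bf k}-{\bf k}_0)-1 .
$$

We describe a state $\phi$ by its amplitude $\phi({\bf k})=\sum_{\bf R}\langle w_{\bf R}|\phi\rangle e^{-i{\bf kR}}$. The LLL projection of $e^{-i{\bf pr}}$ is $e^{-p^2/4}e^{-i{\bf p}\boldsymbol\rho}$, where $\boldsymbol\rho$ is the guiding center. The second factor is a magnetic translation and shifts the momentum by $\bf p$. Therefore $\boldsymbol\rho=i\nabla+{\bf A}({\bf k})$, with $\bf A$ real and smooth away from ${\bf k}_0$.

The state $c_0$ has amplitude $\sqrt\nu$ and is annihilated by $\rho_1-i\rho_2$. The real and imaginary parts of this condition give
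$$
{\bf A}=\nabla^\perp g,\qquad \nabla^\perp=(\partial_2,-\partial_1). \tag{4}
$$

Now choose a sublattice $\Lambda'$ of index $q$, with coset representatives ${\bf R}_1,\dots,{\bf R}_q$. An operator $f$ commuting with its translations is represented by the $q\times q$ matrix
$$
f_{ij}({\bf k})=\sum_{{\bf R}\in{\bf R}_i+\Lambda'}\langle w_{\bf R}|f|w_{{\bf R}_j}\rangle\,e^{-i{\bf k}({\bf R}-{\bf R}_j)} .
$$
Products go into products, and the trace over a supercell is $(2\pi)^{-1}\int_{BZ}{\rm Tr}f$. If ${\bf D}w_{\bf R}={\bf R}w_{\bf R}$, then $[{\bf D},f]$ goes into $i\nabla f$.

Let $\bf b$ run over the $q$ reciprocal vectors of $\Lambda'$ in the BZ. The matrices obtained in this way are those satisfying
$$
f({\bf k}+{\bf b})=S_{\bf b}f({\bf k})S_{\bf b}^\dagger,\qquad S_{\bf b}={\rm diag}(e^{-i{\bf bR}_j}),
$$
and we call them covariant. A constant covariant matrix is diagonal.

Let $P_0$ have all entries $1/q$, and put $P_{\bf b}=S_{\bf b}P_0S_{\bf b}^\dagger$. These are mutually orthogonal projectors of rank one. The connection (4) is represented by
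$$
{\bf E}=\nabla^\perp G,\qquad G({\bf k})=\sum_{\bf b}g({\bf k}-{\bf b})P_{\bf b}. \tag{5}
$$
It has vortices at ${\bf k}_{\bf b}={\bf k}_0+{\bf b}$, and ${\rm curl}\,{\bf E}=-1$ elsewhere. All values of $G$ and $\bf E$ commute with each other.

A periodic complete orthonormal set has the form $v_{\bf R}=Uw_{\bf R}$ with a measurable covariant unitary $U({\bf k})$. Its form factor is
$$
\frac1q\sum_j\langle v_{{\bf R}_j}|e^{-i{\bf p}({\bf r}-{\bf R}_j)}|v_{{\bf R}_j}\rangle
=\frac{e^{-p^2/4}}{2\pi q}\int_{BZ}{\rm Tr}\,U^\dagger({\bf k})\,\sigma({\bf k},{\bf p})\,U({\bf k}+{\bf p}), \tag{6}
$$
where $\sigma=\exp(-i\int_{\bf k}^{{\bf k}+{\bf p}}{\bf E}\,d{\bf k})$ is taken along the straight segment.

Below, $|M|^2={\rm Tr}M^\dagger M$, and $\langle{\bf V},{\bf V}'\rangle=\int_{BZ}{\rm Tr}\,{\bf V}\cdot{\bf V}'$ for Hermitian fields. The space $H^1$ consists of functions with square integrable gradient, and $\varrho$ is the distance to the nearest vortex.

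## III. BASIC INEQUALITY

In this section ${\bf k}_0$ may be any point, and $\bf u$ is any constant real vector. For a covariant unitary $U\in H^1$ define
$$
{\bf X}=U^\dagger(i\nabla+t{\bf E}+{\bf u})U,\qquad
{\cal E}_t(U)=\int_{BZ}{\rm Tr}\left({\bf X}^2-t^2{\bf E}^2\right). \tag{7}
$$
The integral is the limit over $\varrho>\delta$ as $\delta\to0$. We show that
$$
{\cal E}_t(U)\ge0\qquad\text{for }0\le t\le1 . \tag{8}
$$
Since ${\cal E}_t(U)$ is affine in $t$, it suffices to treat $0<t<1$.

### A. Existence of a minimizer

Put ${\bf J}=i(\nabla U)U^\dagger$, and use polar coordinates $(\kappa,\theta)$ about ${\bf k}_{\bf b}$. There ${\bf E}=P_{\bf b}\hat{\boldsymbol\theta}/\kappa$ plus a smooth field. Apart from terms independent of $U$, the integrand in Eq. (7) is
$$
|\nabla U|^2+\frac{2t}{\kappa}{\rm Tr}\,P_{\bf b}J_\theta+{\rm Tr}\,{\bf B}\cdot{\bf J}, \tag{9}
$$
with bounded $\bf B$.

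Expand $U=\sum_nU_n(\kappa)e^{in\theta}$. The winding number of $\det U$ on a circle is $\sum n|U_n|^2$ [13]. It vanishes on almost every circle, because ${\rm Tr}\,{\bf J}$ is curl-free for $U\in H^1$. The angular integral of the middle term in Eq. (9) can therefore be written as
$$
-\frac{2\pi t}{\kappa^2}\sum_n n\left(|P_{\bf b}U_n|^2-|(1-P_{\bf b})U_n|^2\right).
$$
Since $|n|\le n^2$, its modulus is at most $t\kappa^{-2}\int|\partial_\theta U|^2d\theta$.

Thus, on a disc about ${\bf k}_{\bf b}$, the first two terms of Eq. (9) give a quadratic form lying between $1-t$ and $1+t$ times the Dirichlet integral. The last term is weakly continuous in $H^1$. Hence ${\cal E}_t$ is coercive and weakly lower semicontinuous, and it has a minimizer. From now on $U$ is this minimizer.

Its behavior at the vortices follows by Morrey's comparison argument [14]. Let $I(\kappa)$ be the Dirichlet integral over the disc of radius $\kappa$.

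If $\kappa I'(\kappa)$ is below a fixed small number, then on the boundary circle $U=Ve^{if(\theta)}$, with $V$ constant and $\int|f'|^2d\theta\le C\kappa I'$. Extend this inside as $Ve^{i(\kappa'/\kappa)f}$, $\kappa'<\kappa$, and do the same covariantly at the other vortices. Minimality and the bounds above give
$$
I\le C(\kappa I'+\kappa^2).
$$
If $\kappa I'$ is not small, this inequality holds trivially for small $\kappa$. Integrating it gives $I(\kappa)\le C\kappa^{2\alpha}$ for some $0<\alpha<1$.

The Poincaré inequality on dyadic discs then yields unitary matrices $U_{\bf b}$ such that, near each ${\bf k}_{\bf b}$,
$$
\varrho^{-\alpha/2}\nabla U\in L^2,\qquad \varrho^{-1-\alpha/2}(U-U_{\bf b})\in L^2. \tag{10}
$$

### B. Field equations

Let $f$ be bounded, Hermitian, and covariant, with $\varrho^{-\alpha/2}\nabla f\in L^2$. Replacing $U$ by $Ue^{i\epsilon f}$ changes the energy by $2\langle{\bf X},{\bf J}_f\rangle+\|{\bf J}_f\|^2$, where
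$$
{\bf J}_f=i(\nabla e^{i\epsilon f})e^{-i\epsilon f}=-\epsilon\nabla f-\tfrac i2\epsilon^2[f,\nabla f]+O(\epsilon^3|\nabla f|).
$$
Minimality therefore requires
$$
{\rm div}\,{\bf X}=0,\qquad Q(f)\equiv\|\nabla f\|^2-\langle{\bf X},i[f,\nabla f]\rangle\ge0 . \tag{11}
$$
The first equation holds for all smooth test functions, since they can be averaged to covariant ones.

Put $P'_{\bf b}=U_{\bf b}^\dagger P_{\bf b}U_{\bf b}=S_{\bf b}P'_0S_{\bf b}^\dagger$, and decompose
$$
{\bf X}={\bf F}+{\bf Y}+{\bf h},\qquad {\bf F}=t\sum_{\bf b}{\bf A}({\bf k}-{\bf b})P'_{\bf b},
$$
where $\bf h$ is the mean of $\bf X$. Being constant and covariant, $\bf h$ is diagonal. By Eq. (10), $\varrho^{-\alpha/2}{\bf Y}\in L^2$. Since $\bf Y$ has zero divergence and zero mean,
$$
{\bf Y}=\nabla^\perp K
$$
with a Hermitian covariant $K\in H^1$.

Away from the vortices, Eq. (7) gives ${\rm curl}\,{\bf X}=i[X_1,X_2]-t$. Hence
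$$
-\nabla^2K=i[X_1,X_2]+t\Big(\sum_{\bf b}P'_{\bf b}-1\Big). \tag{12}
$$
The right side is integrable, because $[F_1,F_2]=O(1/\varrho)$ and ${\bf Y}/\varrho\in L^p$ for some $p>1$. A logarithmic cutoff and ${\bf Y}\in L^2$ then show that Eq. (12) holds across the vortices as well.

Integrate Eq. (12) over the BZ. The commutator consists of Jacobians of periodic functions, constants times fields of zero mean, and $[h_1,h_2]=0$. Its integral vanishes, so $\sum P'_{\bf b}=1$.

This sum also equals $q$ times the diagonal part of $P'_0$. The rank-one projector $P'_0$ thus has all diagonal entries $1/q$, and it differs from $P_0$ only by conjugation with a diagonal unitary. We absorb this unitary into $U$, which merely changes the phases of the orbitals. Then
$$
{\bf F}=t{\bf E},\qquad -\nabla^2K=i[X_1,X_2]. \tag{13}
$$

Wente's lemma [15] states that a solution of $\nabla^2\phi=\partial_1f\,\partial_2f'-\partial_2f\,\partial_1f'$ with $f,f'\in H^1$ is continuous. The source in Eq. (13) is a sum of such Jacobians and an $L^p$ term with $p>1$. Therefore $K$ is continuous, and $f=K$ is admissible in Eq. (11).

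### C. Energy of the minimizer

Introduce the symmetric bilinear form
$$
\omega({\bf V},{\bf V}')=i\int_{BZ}{\rm Tr}\,K\left([V_1,V'_2]+[V'_1,V_2]\right).
$$
The values $\omega({\bf F},{\bf F})$ and $\omega({\bf h},{\bf h})$ vanish. Testing Eq. (13) with $K$ gives
$$
\|{\bf Y}\|^2=\omega({\bf F},{\bf Y})+\omega({\bf F},{\bf h})+\omega({\bf h},{\bf Y})+\tfrac12\omega({\bf Y},{\bf Y}). \tag{14}
$$

Next we test it with $tG$. The terms containing $\bf F$ drop out under the trace, since $G$ commutes with $\bf F$. For the divergence-free fields ${\bf V}={\bf Y}$ and ${\bf V}={\bf h}$, integration by parts gives
$$
it\int{\rm Tr}\,G\left([Y_1,V_2]+[V_1,Y_2]\right)=\omega({\bf F},{\bf V}).
$$
Consequently,
$$
2\langle{\bf F},{\bf Y}\rangle=\omega({\bf F},{\bf Y})+2\omega({\bf F},{\bf h}). \tag{15}
$$
These steps are justified by smoothing $K$ and $G$. The smoothed $G$ and its gradient are bounded by $C(1+|\ln\varrho|)$ and $C/\varrho$, so dominated convergence applies.

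Cyclicity of the trace gives $\langle{\bf V},i[K,\nabla K]\rangle=\omega({\bf V},{\bf Y})$. Therefore
$$
Q(K)=\|{\bf Y}\|^2-\omega({\bf F},{\bf Y})-\omega({\bf h},{\bf Y})-\omega({\bf Y},{\bf Y}). \tag{16}
$$
Adding twice Eq. (14) to Eq. (16) removes $\omega({\bf Y},{\bf Y})$. Comparison with Eq. (15) then yields
$$
2\langle{\bf F},{\bf Y}\rangle=Q(K)+Q_h(K),\qquad
Q_h(f)\equiv\|\nabla f\|^2-\langle{\bf h},i[f,\nabla f]\rangle .
$$
Since $\bf F$ and $\bf Y$ have zero mean, we arrive at
$$
{\cal E}_t(U)=\|{\bf Y}\|^2+\|{\bf h}\|^2+Q(K)+Q_h(K). \tag{17}
$$

It remains to check the sign of the last term. For $f=\sum_{\bf R}f_{\bf R}e^{-i{\bf kR}}$,
$$
Q_h(f)=2\pi\sum_{{\bf R},i,j}{\bf R}\cdot({\bf R}+{\bf h}_i-{\bf h}_j)\,|(f_{\bf R})_{ij}|^2 ,
$$
where ${\bf h}_i$ are the diagonal entries of $\bf h$.

Take a single covariant mode $f=Me^{-i{\bf kR}}+M^\dagger e^{i{\bf kR}}$, where ${\bf R}\ne0$ and $M$ has one nonzero entry. Then $[f,\nabla f]=2i{\bf R}[M,M^\dagger]$ is constant. Only the mean of $\bf X$ enters Eq. (11), so $Q_h(f)=Q(f)\ge0$. Every coefficient that can occur in $Q_h(K)$ is therefore nonnegative.

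All four terms in Eq. (17) are nonnegative, which proves Eq. (8).

## IV. REARRANGEMENTS IN THE INFINITE PLANE

For $q=1$ one has $|\sigma-1|\le C\min(1,p/\varrho)$. By Eq. (6), the form factor of $w_0$ differs from one by $O(p^2|\ln p|)$, so all moments of order below two are finite. Differentiating the matrix elements of $e^{-i{\bf pr}}$ at ${\bf p}=0$ shows that the matrix of $\bf r$ is ${\bf D}+{\bf A}$. Its diagonal entries are ${\bf R}$. For ${\bf R}-{\bf R}'=m{\bf a}_1+n{\bf a}_2\neq0$, the Fourier series of $g$ gives
$$
\langle w_{\bf R}|{\bf r}|w_{{\bf R}'}\rangle=i(-1)^{m+n}\,\frac{\hat{\bf z}\times({\bf R}-{\bf R}')}{|{\bf R}-{\bf R}'|^2}.
$$

Let $v_{\bf R}=Uw_{\bf R}$ on the finite set $\Omega$. The sums $\sum|v_{\bf R}|^2$ and $\sum|w_{\bf R}|^2$ coincide pointwise. The $r^2$ terms in Eq. (1) therefore cancel, and the integral converges absolutely. In terms of matrices on $\Omega$, with ${\bf J}={\bf D}-U{\bf D}U^\dagger$,
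$$
\Delta=-2\,{\rm Tr}\,{\bf D}\cdot\left[U^\dagger({\bf D}+{\bf A})U-{\bf D}\right]={\rm Tr}\left({\bf J}^2+2{\bf A}\cdot{\bf J}\right).
$$

Choose $\Lambda'$ so sparse that the translates of $\Omega$ are disjoint. Repeat $U$ on each translate, and leave the other orbitals unchanged. This gives a smooth covariant $U({\bf k})$ with ${\cal E}_1(U)=2\pi\Delta$ at ${\bf u}=0$. Equation (8) proves Eq. (1).

If $\Delta=0$, this $U$ minimizes ${\cal E}_1$. It is smooth, so Eq. (10) holds and Secs. III B and III C apply at $t=1$. Equation (17) forces ${\bf Y}={\bf h}=0$. After the change of phases made there, $i\nabla U=U{\bf E}-{\bf E}U$, or
$$
i\nabla(P_{\bf b}UP_{{\bf b}'})=\left[{\bf A}({\bf k}-{\bf b}')-{\bf A}({\bf k}-{\bf b})\right]P_{\bf b}UP_{{\bf b}'} .
$$
Each block thus has constant modulus. For ${\bf b}\ne{\bf b}'$ the bracket is unbounded while the left side is bounded, so the block vanishes. The remaining blocks are constant. Hence $U$ is constant, and therefore diagonal. This completes the proof of (A).

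## V. PERIODIC SETS

We may assume that the left side of Eq. (2) is less than $+\infty$. We first show that this forces a single vortex per reduced zone, and then reduce the problem to Eq. (8).

We use the representation
$$
|{\bf r}|^{2s}=c_s\int(1-\cos{\bf pr})\,p^{-2-2s}d^2p,\qquad c_s\sim4(1-s)/\pi .
$$
Together with Eq. (6) it gives
$$
\mu_s=\frac{N_s(U)}{2\pi q}+1+o(1),\qquad
N_s(f)=\frac{c_s}2\int\frac{d^2p}{p^{2+2s}}\int_{BZ}|\sigma f({\bf k}+{\bf p})-f({\bf k})|^2 . \tag{18}
$$
The term $1$ comes from the factor $e^{-p^2/4}$.

It is convenient to pass to a smooth gauge on the $\bf k$ plane. Put ${\bf A}_0=-\hat{\bf z}\times{\bf k}/2$. Let $\Xi=\sum\xi_{\bf b}P_{\bf b}$ be a unitary solution of $i\Xi^\dagger\nabla\Xi={\bf E}-{\bf A}_0$. It is single-valued because the circulations of the right side are multiples of $2\pi$.

For $W=\Xi U$, the operator $i\nabla+{\bf E}$ becomes ${\cal D}=i\nabla+{\bf A}_0$, and $\sigma$ becomes a smooth scalar phase. A translation by $\bf b$ changes $W$ only by constant unitary factors and a linear phase.

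### A. Existence of a vortex

By assumption, $(1-s)N_s(U)$ is bounded along a sequence $s\to1$. Thus $W$ and $\psi=\det W$ belong locally to $H^s$ for all $s<1$.

Let $\psi_\epsilon$ be $\psi$ smoothed on the scale $\epsilon$. On a disc, the energy $\int\left[|\nabla\psi_\epsilon|^2+\epsilon^{-2}(1-|\psi_\epsilon|^2)^2\right]$ is bounded by a constant times
$$
M(\epsilon)=\epsilon^{-4}\int_{p<\epsilon}d^2p\int|\psi({\bf k}+{\bf p})-\psi({\bf k})|^2d^2k .
$$
Along our sequence, $\int_0^1M(\epsilon)\epsilon^{1-2s}d\epsilon\le C(1-s)^{-2}$. Hence $M(\epsilon)\le C\ln(1/\epsilon)$ along some sequence $\epsilon\to0$.

The theorem of Jerrard and Soner [16] states that, under such a logarithmic energy bound, a subsequence of ${\rm curl\,Im}(\bar\psi_\epsilon\nabla\psi_\epsilon)$ converges to a finite sum of delta functions with coefficients in $2\pi\mathbb Z$. Since $\psi_\epsilon\to\psi$ in $H^{1/2}$, the limit is ${\rm curl}\,{\bf j}$, where ${\bf j}={\rm Im}\,\bar\psi\nabla\psi$.

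The distribution ${\bf j}-q{\bf A}_0$ is periodic, so the total coefficient in the BZ is $-2\pi q$. There is therefore a point ${\bf k}_*$ with coefficient $2\pi d\ne0$, and the same holds at every ${\bf k}_*+{\bf b}$. We now center the polar coordinates and the gauge ${\bf A}_0$ at ${\bf k}_*$, and measure $\varrho$ from these $q$ points. On almost every small circle,
$$
\sum_nn|W_n(\kappa)|^2=d. \tag{19}
$$

### B. Separation of the divergent term

Take $\chi=\cos\beta$ and $\tilde\chi=\sin\beta$. Here $\beta$ increases smoothly with $\varrho$, from $0$ near the points ${\bf k}_*+{\bf b}$ to $\pi/2$ outside small discs. Letting $\beta$ vary slowly with $\ln\varrho$, we choose a sequence of cutoffs for which both the radii and $\int|\nabla\beta|^2$ tend to zero. We call a term *negligible* if it tends to zero when first $s\to1$ and then this sequence is followed.

The integrands of $N_s(U)$ and $N_s(\chi U)+N_s(\tilde\chi U)$ differ by at most $q[\beta({\bf k}+{\bf p})-\beta({\bf k})]^2$. The difference of these two quantities is therefore negligible.

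For the outer part, radial integration over $\bf p$ turns $N_s(f)$ into a multiple of the angular average of $\||\hat{\bf n}\boldsymbol\rho|^sf\|^2$. The spectral theorem gives
$$
\lim_{s\to1}N_s(\tilde\chi U)=\int_{BZ}\left(\tilde\chi^2|{\cal D}W|^2+q|\nabla\tilde\chi|^2\right), \tag{20}
$$
where the limit is $+\infty$ unless $\tilde\chi W\in H^1$.

The inner part splits into $q$ equal contributions, up to $O(c_s)$. Consider one of them, $f=\chi W$. A smooth phase in place of $\sigma$ has the form $1+i{\bf v}({\bf k})\cdot{\bf p}+O(p^2)$. Since $\|f(\cdot+{\bf p})-f\|_{H^{-1/2}}\le p\|f\|_{H^{1/2}}$, dropping this phase changes the $\bf k$ integral in Eq. (18) by at most $Cp^2\|f\|^2_{H^{1/2}}$.

This change is negligible, because along the cutoffs $f$ tends to zero in $L^2$ and stays bounded in $H^{3/4}$. We are left with the quadratic form of $(-\nabla^2)^s$.

This form is diagonalized by the Mellin transform [17]. On a function $\phi(\kappa)e^{in\theta}$ it equals $2\pi\int\Phi_n(\lambda)|\tilde\phi(\lambda)|^2d\lambda$. Here $\tilde\phi$ is the unitary Fourier transform of $\kappa^{1-s}\phi$ in $\ln\kappa$, and
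$$
\Phi_n(\lambda)=4^s\left|\frac{\Gamma\big((|n|+1+s+i\lambda)/2\big)}{\Gamma\big((|n|+1-s+i\lambda)/2\big)}\right|^2\ge\Phi_n(0). \tag{21}
$$
For $s$ near one we have $\Phi_n(0)\ge|n|\Phi_1(0)$. Indeed, $\Phi_2(0)/\Phi_1(0)\to4$, and for $n\ge1$ and $s\geq2/3$,
$$
\frac{\Phi_{n+2}(0)}{\Phi_n(0)}=\left(\frac{n+1+s}{n+1-s}\right)^2\ge\frac{n+2}n .
$$
By Eq. (19), the form is therefore at least
$$
2\pi|d|\,\Phi_1(0)\int\chi^2\kappa^{1-2s}d\kappa
=2\pi|d|\left[\frac{\Phi_1(0)}{2(1-s)}-\int_0^1(1-\chi^2)\frac{d\kappa}\kappa+o(1)\right]. \tag{22}
$$
In this formula $\chi$ is the cutoff of the single disc.

Our assumption now implies $|d|=1$. By Eq. (20), it also implies that $W$ is locally in $H^1$ away from the points ${\bf k}_*+{\bf b}$. These points then carry all of ${\rm curl}\,{\bf j}$, so $d=-1$. Using Eq. (19) again,
$$
\int|{\cal D}W|^2d\theta=\int|\partial_\kappa W|^2d\theta+\frac{2\pi}{\kappa^2}\Big[1+\sum_n(n^2+n)|W_n|^2\Big]+O(1). \tag{23}
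$$
Since $n^2+n\ge0$, the renormalized energy
$$
{\cal R}(W)=\lim_{\delta\to0}\left[\frac1q\int_{\varrho>\delta}|{\cal D}W|^2-2\pi\ln\frac1\delta\right]
$$
exists, finite or $+\infty$. This is the usual renormalization for vortices [18].

Up to negligible terms, the finite terms of Eqs. (20) and (22), taken per vortex, add up to the average of this bracket over $\delta$ with the weight $d\tilde\chi^2$. Therefore
$$
\liminf_{s\to1}\left[\frac{N_s(U)}q-\frac{\pi\Phi_1(0)}{1-s}\right]\ge{\cal R}(W). \tag{24}
$$
In particular, ${\cal R}(W)$ is finite.

For the RZE set, Eq. (24) holds with a limit and with equality. To see this take $q=1$, so that $f$ is $\chi e^{-i\theta}$ times a smooth phase, which can be dropped as above. Since $\Phi_1(\lambda)-\Phi_1(0)\le C\lambda^2$, the form exceeds the bound (22) by at most
$$
C\int|\kappa\,\partial_\kappa(\kappa^{1-s}\chi)|^2\frac{d\kappa}\kappa ,
$$
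which is negligible. The corresponding value ${\cal R}(\Xi)$ does not depend on $q$.

### C. Comparison with the RZE set

By Eq. (23), there are radii $\kappa_j\to0$ on which $\sum(n^2+n)|W_n|^2\to0$. A subsequence of the loops $W(\kappa_j,\theta)$ converges in $H^1$ to a unitary loop $W_0+W_{-1}e^{-i\theta}$ with $|W_{-1}|^2=1$. Unitarity makes $W_{-1}$ a partial isometry of rank one. The limit loop is thus $e^{-i\theta P}V$, with a rank-one projector $P$ and a constant unitary $V$.

We modify $W$ inside the radius $\kappa_j$, covariantly at all $q$ points, in three steps:

1. Between $\kappa_j$ and $\kappa_j/2$, interpolate to the limit loop. The extra energy tends to zero as $j\to\infty$.
2. Rotate $P$ into $P_0$ over an interval of length $L$ in $\ln\kappa$. The extra energy is $O(1/L)$.
3. Farther inside, keep $e^{-i\theta P_0}V$.

The result $W'$ satisfies ${\cal R}(W')\le{\cal R}(W)+o(1)$ as $j,L\to\infty$.

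Let ${\bf A}_*$ and ${\bf E}_*$ be the fields (4) and (5) with ${\bf k}_0$ moved to ${\bf k}_*$. Choose a constant $\bf u$ such that all periods of ${\bf A}_*+{\bf u}-{\bf A}$ on the BZ are multiples of $2\pi$. This field then equals $i\bar\zeta\nabla\zeta$ for a periodic unimodular function $\zeta$.

Put $\Xi_*=\Xi\sum\zeta({\bf k}-{\bf b})P_{\bf b}$. It satisfies ${\cal D}\Xi_*=\Xi_*({\bf E}_*+{\bf u})$, and near ${\bf k}_*$ it is $e^{-i\theta P_0}$ times a smooth commuting factor. Hence $U_*=\Xi_*^\dagger W'$ is a covariant unitary in $H^1$. Equation (8), applied to ${\bf E}_*$ and $\bf u$, gives
$$
{\cal R}(W')={\cal R}(\Xi)+\frac{{\cal E}_1(U_*)}q\ge{\cal R}(\Xi).
$$
Therefore ${\cal R}(W)\ge{\cal R}(\Xi)$.

It remains to evaluate the constants. Green's formula gives ${\cal R}(\Xi)=2\pi g_0$, where $g_0=\lim\,(g+\ln|{\bf k}-{\bf k}_0|)$. The reciprocal lattice is $\Lambda$ rotated by $90^\circ$. In a complex coordinate $z$ centered at ${\bf k}_0$, with periods $\ell$ and $\ell\tau$ and $\ell^2\,{\rm Im}\,\tau=2\pi$, the zero-mean Green function is
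$$
g=-\ln\left|\frac{\vartheta_1(z/\ell\,|\,\tau)}{\eta(\tau)}\right|+\frac{\pi({\rm Im}\,z)^2}{\ell^2\,{\rm Im}\,\tau}.
$$
Since $\vartheta_1'(0)=2\pi\eta^3$, we find $g_0=-\frac12\ln(2\pi\,{\rm Im}\,\tau\,|\eta|^4)$. Equation (21) gives
$$
\frac{\Phi_1(0)}{2(1-s)}=\frac1{2(1-s)}-1+\gamma+\ln2+o(1).
$$
Substituting these values into Eqs. (18) and (24) yields Eq. (2), with equality for the RZE set. This proves (B).

The product ${\rm Im}\,\tau\,|\eta(\tau)|^4$ has its unique maximum, up to a change of lattice basis, at the triangular lattice [19]. The closed form (2) gives $\mu_*\approx0.868$ for that lattice and $\mu_*\approx0.879$ for the square one. The difference agrees with the one found in Ref. [9].

## VI. CONCLUSION

The RZE orbitals were known to have the best decay exponent, and the best phase among translates of one function. We have shown that no finite mixing of them, and no periodic set with any supercell, has a smaller second moment about the lattice sites. In this class the loss $\ln q+C$ of Ref. [9] is absent, and the finite part is determined exactly. Over all lattices and supercells, the minimum is attained by the triangular RZE set.

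The proofs use only the guiding center and its form factor. They therefore carry over to the $n$th Landau level, with $2n$ added to $\mu_*$.

Two cases are not covered. One is the spread about centers that do not form a Bravais lattice. The other is an aperiodic mixing of infinitely many orbitals. Whether the triangular set remains optimal among periodic sets with free centers is an open question.
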